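\documentclass[12pt,onecolumn,draftcls,journal,letterpaper]{IEEEtran}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{definition}[theorem]{\textbf{Definition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\nbrs}{\mathcal{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\until}[1]{\{1,\ldots,#1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\blam}{\boldsymbol{\lambda}}
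\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\oprocend}{\hfill$\square$}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{An optimal-rate algorithm for\\distributed min-max optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with a network of processors that minimize the peak, over $S$
time slots, of the sum of their convex loads, subject to private convex
constraints. Notarnicola, Franceschelli and Notarstefano gave a distributed
algorithm for this problem and proved its asymptotic convergence. Later methods
have rate $O(1/t)$, with Euclidean constants that can grow polynomially with
$S$. Under the original assumptions, we propose an algorithm in which each node
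solves a local soft-max problem and sends one $S$-vector to its neighbors per
round. On a graph of diameter $D$, with loads of total range $R$, its current
iterate is feasible and has error $O(DR\log S/t)$ after $t$ rounds. We then
prove that this rate, including the logarithm, is optimal up to a constant
factor on every connected graph, for $D\log S\le t\le DS^{1/3-\delta}$ and any
fixed $\delta>0$. The lower bound holds for randomized algorithms with unlimited
local computation and arbitrary messages, provided that at most $2^{S^\delta}$
bits are exchanged. Our algorithm keeps its rate with $O(\log(St))$ bits per
transmitted entry, so the two bounds match in the same model.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many coordination tasks in networks ask a group of devices to share a resource
over time so that the largest aggregate consumption is as small as possible.
Peak shaving in smart grids is the standard example. Each device knows its own
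dynamics and limits, which tie together its decisions at different times, while
the objective ties together all the devices. When the devices can only talk to
their neighbors, the basic question is how many communication rounds they need,
and how this number depends on the accuracy, on the network and on the length
$S$ of the horizon.

This min-max set-up was introduced in~\cite{NFN}, together with the Distributed
Duality-Based Peak Minimization (DDPM) algorithm. The main theorem of that paper
states that, with a diminishing step-size, the sum of certain local costs tends
to the optimal peak and all limit points of the primal iterates are optimal. No
averaging of the iterates is needed, but no rate is proved. The approach was
extended to general coupling constraints in~\cite{NN} and to random
time-varying graphs in~\cite{CFNN}.

Rates are now available for constraint-coupled problems, which include the
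min-max problem in epigraph form. Running averages converge as $O(1/t)$ for the
methods in~\cite{AH,WWL}. For non-ergodic iterates, \cite{QQLS} proves $O(1/t)$
under strong convexity and \cite{QL} proves $O(1/\sqrt t)$ without it. For
nonsmooth consensus problems, $O(1/\varepsilon)$ rounds suffice for accuracy
$\varepsilon$~\cite{LLZ,SBBLM}. These analyses are Euclidean. Their constants
involve Euclidean norms of $S$-dimensional vectors, such as load profiles, which
in the min-max problem can be $\sqrt S$ times larger than the loads themselves.

In centralized optimization, a logarithmic dependence on the dimension together
with a $1/t$ rate was obtained for bilinear box-simplex games by
Sherman~\cite{Sherman}, through area convexity, and was sharpened in~\cite{JT}.
Cohen and Roghani~\cite{CR} recently used this technique, with one simplex per
vertex and finite-precision messages, for distributed fractional matching. These
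are the works closest to our algorithm. We take from~\cite{Sherman} the idea of
weighting the curvature of a bounded variable by the current simplex variables,
and of paying for the change of weights with an entropy term. We also use
soft-max smoothing~\cite{Nes05}, dual averaging~\cite{Nes09} and optimistic
prediction~\cite{RS}.

Lower bounds of order $1/\varepsilon$ on the number of rounds are proved
in~\cite{AS,SBBLM} for Euclidean problems. They apply to algorithms whose
iterates are built from gradients or similar local operations, and Arjevani and
Shamir~\cite{AS} asked for multi-round bounds free of such assumptions. The
assumption-free results in~\cite{VWW,GLPSWY,AKZ} bound the number of bits, or
trade rounds for bits in exact linear programming, and do not give a convergence
rate. Our proof uses the pointer chasing argument of Nisan and
Wigderson~\cite{NW}, which was applied to networks in~\cite{NDP}. Random binary
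tables were used in~\cite{KY} to obtain a logarithmic factor in a lower bound
for Dantzig--Wolfe methods.

This paper makes two contributions. First, we give a distributed algorithm for
the problem of~\cite{NFN}, under the same assumptions, and prove a
non-asymptotic version of the main theorem of~\cite{NFN} for it. As in DDPM,
the iterates are always feasible, they are not averaged, and the sum of the
local costs is an upper bound on the current peak. With suitable edge weights,
this sum exceeds the optimal peak by at most
\[
  \frac{(4+40\ln S)\,DR}{t}
\]
after $t$ rounds, where $D$ is the diameter of the graph and $R$ is the sum of
the ranges of the local loads. If the nodes know nothing about the network or
about each other's loads, a diminishing step-size still gives $O(\log t/t)$.

Second, we prove a matching lower bound $\Omega(DR\log S/t)$. It holds on every
connected graph, already for linear programs, and places no restriction on what
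the nodes compute or send other than a very large budget of bits. Hence the
worst-case number of rounds for accuracy $\varepsilon$ is
$\Theta(DR\log S/\varepsilon)$ in the long-horizon regime
$t\le DS^{1/3-\delta}$. The proof encodes pointer chasing in a family of nested
random sets of slots. To the best of our knowledge, both bounds are new. We do
not determine the optimal error outside this regime; see
Remark~\ref{rem:range}.

Section~\ref{sec:setup} describes the problem and the algorithm.
Section~\ref{sec:analysis} proves the convergence rate, and
Section~\ref{sec:lower} proves that it is optimal. The Appendix collects the
standard facts we use and a proof of the pointer chasing bound.

\section{Problem Set-up and Distributed\\Optimization Algorithm}
\label{sec:setup}

We first recall the problem and fix the parameters that enter the bounds. Then
we state the algorithm.

\subsection{Distributed min-max optimization set-up}

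Let $\GG=(\until N,\EE)$ be a connected undirected graph with $N\ge2$ nodes and
diameter $D$, and let $\nbrs_i$ be the set of neighbors of node $i$. In sums over
$\{i,j\}\in\EE$ each edge is counted once. Node $i$ privately knows a nonempty
compact convex set $X^i\subseteq\real^S$, $S\ge2$, and convex functions
$g^i_s:\real\to\real$, $s\in\until S$. The network has to solve
\begin{equation}
  P^\star:=\min_{\bx^1\in X^1,\ldots,\bx^N\in X^N}\;
  \max_{s\in\until S}\;\sum_{i=1}^N g^i_s(\bx^i_s).
  \label{eq:problem}
\end{equation}
We write $g^i(\bx)$ for the vector with entries $g^i_s(\bx_s)$. For a
probability vector $\bmu\in\real^S$, the local dual function is
$q^i(\bmu):=\min_{\bx\in X^i}\bmu^\top g^i(\bx)$.

By continuity and compactness, there are numbers $\underline g^i$ and $R_i>0$
such that
\begin{equation}
  \underline g^i\le g^i_s(\bx_s)\le \underline g^i+R_i
  \qquad\text{for all }\bx\in X^i,\ s\in\until S.
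  \label{eq:range}
\end{equation}
We call $R_i$ the \emph{range} of node $i$, and set $R(A):=\sum_{i\in A}R_i$ and
$R:=\sum_{i=1}^N R_i$. Every feasible point has error at most $R$.

Each edge carries a weight $c_{ij}=c_{ji}>0$, which we are free to choose. Define
\begin{equation}
  c_i:=\sum_{j\in\nbrs_i}c_{ij},\qquad
  C:=\sum_{\{i,j\}\in\EE}c_{ij},\qquad
  \kappa:=\max_{A}\frac{R(A)\,R(A^c)}{R\;c(\partial A)}.
  \label{eq:kappa}
\end{equation}
Here $A$ ranges over the nonempty proper subsets of nodes, and $c(\partial A)$ is
the total weight of the edges between $A$ and its complement $A^c$. Note that
$\sum_i c_i=2C$. For unit weights, $\kappa\le R/4$.

\subsection{Distributed Soft-max Peak Minimization (DSPM)}

In DDPM, node $i$ minimizes the largest entry of its load, shifted by a sum of
edge variables. It then moves the edge variables along the differences
$\bmu^i-\bmu^j$ of the multipliers of these local problems. We keep this pattern
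and make two changes. The local maximum becomes a soft-max whose temperature
decreases with time. Moreover, each edge accumulates the differences
$\bmu^i-\bmu^j$ in a variable $\bz^{ij}$ and measures them, slot by slot,
\emph{relative} to $\bmu^i+\bmu^j$.

The nodes share a positive nonincreasing step-size $\gamma(t)$, $t\ge1$. We set
$\Gamma(t):=\sum_{\tau=1}^t\gamma(\tau)$, $\Gamma(0):=0$, and
$\alpha_i:=20c_i$. The \emph{direction} of a nonzero vector $\xi\in\real^2$ is
$\xi/\|\xi\|$, where $\|\cdot\|$ is the Euclidean norm. The table gives the
instructions of node $i$.

\begin{algorithm}
\renewcommand{\thealgorithm}{}
\floatname{algorithm}{Distributed Algorithm}
\caption{DSPM}
\begin{algorithmic}[0]
\Statex \textbf{Processor states}: $(\bx^i,\rho^i)$, $\bmu^i$, and
  $\bz^{ij},\blam^{ij}$ for $j\in\nbrs_i$
\Statex \textbf{Initialization}: $\bmu^k(0)=\1/S$ for all nodes $k$, and
  $\bz^{ij}(0)=\blam^{ij}(0)=0$
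\Statex \textbf{Evolution}, for $t=1,2,\ldots$:
\Statex \quad\textbf{Update}, for all $j\in\nbrs_i$ and $s\in\until S$,
\begin{align}
  \big(y^{ij}_s(t),r^{ij}_s(t)\big)&=\text{direction of }
  \begin{bmatrix}
    \bz^{ij}_s(t-1)+\bmu^i_s(t-1)-\bmu^j_s(t-1)\\
    \bmu^i_s(t-1)+\bmu^j_s(t-1)
  \end{bmatrix},
  \label{eq:direction}\\
  \blam^{ij}_s(t)&=\blam^{ij}_s(t-1)-c_{ij}\,y^{ij}_s(t),
  \label{eq:lambda}
\end{align}
\Statex \quad and set
  $\bLam^i_s(t)=\sum_{j\in\nbrs_i}\big(\blam^{ij}_s(t)+c_{ij}r^{ij}_s(t)\big)$
\Statex \quad\textbf{Compute} a minimizer $\bx^i(t)$ of
\begin{equation}
  \min_{\bx\in X^i}\ \sum_{s=1}^S
  \exp\Big(\frac{\Gamma(t)\,g^i_s(\bx_s)+\bLam^i_s(t)}{\alpha_i}\Big),
  \label{eq:local}
\end{equation}
\Statex \quad let $\bmu^i_s(t)$ be the $s$-th term of this sum at $\bx^i(t)$
  divided by the whole sum, and set
\begin{equation}
  \rho^i(t)=\max_{s}\Big(g^i_s(\bx^i_s(t))
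  +\frac1{\Gamma(t)}\sum_{j\in\nbrs_i}\blam^{ij}_s(t)\Big)
  \label{eq:rho}
\end{equation}
\Statex \quad\textbf{Gather} $\bmu^j(t)$ from $j\in\nbrs_i$ and set
\begin{equation}
  \bz^{ij}(t)=\bz^{ij}(t-1)+\bmu^i(t)-\bmu^j(t)
  \label{eq:z}
\end{equation}
\end{algorithmic}
\end{algorithm}

Problem~\eqref{eq:local} is convex and has a minimizer. All entries of
$\bmu^i(t)$ are positive, so the direction in~\eqref{eq:direction} is well
defined and $0<r^{ij}_s(t)\le1$. Each iteration takes one communication round.
The variables $\bz^{ij}$, $y^{ij}$ and $\blam^{ij}$ change sign when $i$ and $j$
are exchanged, while $r^{ij}=r^{ji}$. In particular, the $\blam^{ij}$ cancel when
summed over the network, and~\eqref{eq:rho} gives
\begin{equation}
  P^\star\le P(t):=\max_{s}\sum_{i=1}^N g^i_s(\bx^i_s(t))
  \le\sum_{i=1}^N\rho^i(t),\qquad t\ge1.
  \label{eq:sandwich}
\end{equation}

\section{Algorithm Analysis}
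\label{sec:analysis}

We use one potential for each node and one for each edge and slot. The node
potentials gain a relative entropy term at every iteration, and this gain pays
for the errors made on the edges.

Set $r^{ij}_s(0):=1$ and $\bLam^i(0):=c_i\1$, and let $\bx^i(0)$ be any point of
$X^i$. For $t\ge0$ define
\[
  \bv^i(t):=\Gamma(t)\,g^i(\bx^i(t))+\bLam^i(t),\qquad
  \Psi^i(t):=\alpha_i\ln\Big(\frac1S\sum_{s=1}^S e^{\bv^i_s(t)/\alpha_i}\Big).
\]
Then $\Psi^i(0)=c_i$, and $\bmu^i_s(t)$ is proportional to
$e^{\bv^i_s(t)/\alpha_i}$ for all $t\ge0$. The first lemma bounds the increments
of $\Psi^i$. The relative entropy $\KL$ is recalled in
Appendix~\ref{app:facts}.

\begin{lemma}
\label{lem:node}
For every node $i$ and every $t\ge1$,
\begin{align*}
  \Psi^i(t)-\Psi^i(t-1)\le{}&\gamma(t)\,q^i(\bmu^i(t))
  +\bmu^i(t)^\top\big(\bLam^i(t)-\bLam^i(t-1)\big)\\
  &-\alpha_i\KL\big(\bmu^i(t)\,\|\,\bmu^i(t-1)\big).
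\end{align*}
\end{lemma}
\begin{IEEEproof}
We drop the index $i$. Fix $\bx\in X$ and $\theta\in(0,1]$. By convexity, the
load at the feasible point $(1-\theta)\bx(t)+\theta\bx$ is entrywise at most
$g(\bx(t))+\theta\,(g(\bx)-g(\bx(t)))$. The cost in~\eqref{eq:local} is an
increasing differentiable function of the load, and its gradient at $g(\bx(t))$
is a positive multiple of $\bmu(t)$. Since $\bx(t)$ is a minimizer, letting
$\theta\to0$ gives $\bmu(t)^\top(g(\bx)-g(\bx(t)))\ge0$. Therefore
\begin{equation}
  \bmu(t)^\top g(\bx(t))=q(\bmu(t))\le\bmu(t)^\top g(\bx(t-1)).
  \label{eq:bestresponse}
\end{equation}
Apply identity~\eqref{eq:gibbs} to $\bv(t)$ and to $\bv(t-1)$, both times with
$\bmu=\bmu(t)$, and subtract. We obtain
\[
  \Psi(t)-\Psi(t-1)=\bmu(t)^\top\big(\bv(t)-\bv(t-1)\big)
  -\alpha\KL\big(\bmu(t)\,\|\,\bmu(t-1)\big).
\]
The claim follows from~\eqref{eq:bestresponse} and
$\Gamma(t)-\Gamma(t-1)=\gamma(t)$.
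\end{IEEEproof}

The next lemma concerns one edge and one slot. It holds for arbitrary positive
sequences, so we will not need the multipliers to vary slowly.

\begin{lemma}
\label{lem:edge}
Let $a_t,b_t>0$ for $t\ge0$, with $a_0=b_0$. Put $u_t:=a_t-b_t$,
$w_t:=a_t+b_t$, $z_t:=\sum_{\tau=1}^t u_\tau$, and
\[
  h_t:=\Big((\sqrt{a_t}-\sqrt{a_{t-1}})^2+(\sqrt{b_t}-\sqrt{b_{t-1}})^2\Big)^{1/2}.
\]
Let $(y_0,r_0):=(0,1)$ and, for $t\ge1$, let $(y_t,r_t)$ be the direction of
$(z_{t-1}+u_{t-1},\,w_{t-1})$. Then, for all $T\ge1$,
\[
  \sum_{t=1}^T\big((r_t-r_{t-1})\,w_t-y_tu_t\big)
  \le w_T-|z_T|+19\sum_{t=1}^T h_t^2 .
\]
\end{lemma}
\begin{IEEEproof}
Write $\xi_t:=(z_t,w_t)$, $\hat\xi_t:=(z_{t-1}+u_{t-1},w_{t-1})$ and
$p_t:=(y_t,r_t)$, and let $n_t$ be the direction of $\xi_t$. We use $\Delta$ for
the backward difference in $t$. Define
\begin{align*}
  E_t&:=\|\xi_t\|-p_t^\top\xi_t=\tfrac12\|\xi_t\|\,\|p_t-n_t\|^2,\\
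  F_t&:=\|\xi_{t-1}\|-p_t^\top\xi_{t-1}=\tfrac12\|\xi_{t-1}\|\,\|p_t-n_{t-1}\|^2 .
\end{align*}
These quantities are nonnegative, and $E_0=0$. We have
$\Delta\|\xi_t\|=E_t-F_t+y_tu_t+r_t\Delta w_t$ and
$r_t\Delta w_t+w_t\Delta r_t=\Delta(r_tw_t)+\Delta r_t\Delta w_t$. Hence
\begin{equation}
  w_t\Delta r_t-y_tu_t
  =-\Delta\big(\|\xi_t\|-r_tw_t\big)+E_t-F_t+\Delta r_t\,\Delta w_t .
  \label{eq:edge_identity}
\end{equation}

We bound $E_t$ and $\Delta r_t\Delta w_t$ in terms of $h_t$. From
$|\Delta a_t|\le|\Delta\sqrt{a_t}|\,(2\sqrt{a_{t-1}}+|\Delta\sqrt{a_t}|)$, the
same inequality for $b_t$, and the Cauchy--Schwarz inequality, we get
\[
  \sigma_t:=|\Delta a_t|+|\Delta b_t|\le2\sqrt{w_{t-1}}\,h_t+h_t^2 .
\]
Moreover, $|\Delta w_t|\le\sigma_t$ and
$\|\xi_t-\hat\xi_t\|=\|(\Delta u_t,\Delta w_t)\|\le\sqrt2\,\sigma_t$.

Let $\eta:=\|n_t-p_t\|\le2$. Since $p_t$ is the direction of $\hat\xi_t$ and
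$\|\hat\xi_t\|\ge w_{t-1}$,
\begin{align}
  E_t&=(n_t-p_t)^\top(\xi_t-\hat\xi_t)-\tfrac12\|\hat\xi_t\|\,\eta^2\notag\\
  &\le2\sqrt{2w_{t-1}}\,h_t\eta-\tfrac12w_{t-1}\eta^2+2\sqrt2\,h_t^2
  \le(4+2\sqrt2)h_t^2\le7h_t^2 .
  \label{eq:E}
\end{align}
Next, the triangle inequality and $\|\xi_{t-1}\|\ge w_{t-1}$ give
\[
  F_t+E_{t-1}\ge\tfrac14\|\xi_{t-1}\|\,\|p_t-p_{t-1}\|^2
  \ge\tfrac14w_{t-1}(\Delta r_t)^2 .
\]
As $|\Delta r_t|\le1$, it follows that
\begin{align}
  \Delta r_t\,\Delta w_t&\le2\sqrt{w_{t-1}}\,h_t|\Delta r_t|+h_t^2\notag\\
  &\le\tfrac14w_{t-1}(\Delta r_t)^2+5h_t^2\le F_t+E_{t-1}+5h_t^2 .
  \label{eq:cross}
\end{align}
Insert~\eqref{eq:cross} in~\eqref{eq:edge_identity}, sum over $t$, and
use~\eqref{eq:E}. Since $\|\xi_0\|-r_0w_0=0$, the sum in the statement is at most
$r_Tw_T-\|\xi_T\|+(7+7+5)\sum_{t=1}^Th_t^2$. To conclude, note that $r_T\le1$ and
$\|\xi_T\|\ge|z_T|$.
\end{IEEEproof}

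We now combine the two lemmas over the network. Let
\[
  K:=(4+40\ln S)\,C,\qquad
  Z(t):=\sum_{\{i,j\}\in\EE}c_{ij}\,\|\bz^{ij}(t)\|_1 .
\]

\begin{lemma}
\label{lem:network}
For all $T\ge1$,
\[
  \Gamma(T)\sum_{i=1}^N\rho^i(T)+Z(T)
  \le K+\sum_{t=1}^T\gamma(t)\sum_{i=1}^N q^i(\bmu^i(t)).
\]
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:lambda} and the symmetries of $y^{ij}$ and $r^{ij}$,
\begin{align*}
  &\sum_{i=1}^N\bmu^i(t)^\top\big(\bLam^i(t)-\bLam^i(t-1)\big)\\
  &\quad=\sum_{\{i,j\}\in\EE}c_{ij}\sum_{s=1}^S
  \Big(\Delta r^{ij}_s(t)\big(\bmu^i_s(t)+\bmu^j_s(t)\big)
  -y^{ij}_s(t)\big(\bmu^i_s(t)-\bmu^j_s(t)\big)\Big).
\end{align*}
Sum over $t\le T$ and apply Lemma~\ref{lem:edge} to each edge and slot, with
$a_t=\bmu^i_s(t)$ and $b_t=\bmu^j_s(t)$. On each edge the terms $w_T$ add up to
$2$. Thus the sum is at most
\begin{equation}
  2C-Z(T)+19\sum_{t=1}^T\sum_{i=1}^N c_i\,
  \big\|\sqrt{\bmu^i(t)}-\sqrt{\bmu^i(t-1)}\big\|^2 ,
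  \label{eq:edge_sum}
\end{equation}
where square roots are taken entrywise. By~\eqref{eq:hellinger} and
$\alpha_i=20c_i$, the last term is absorbed by the relative entropies in
Lemma~\ref{lem:node}. Summing that lemma over $i$ and $t$, and using
$\sum_i\Psi^i(0)=2C$, we get
\[
  \sum_{i=1}^N\Psi^i(T)\le4C-Z(T)
  +\sum_{t=1}^T\gamma(t)\sum_{i=1}^N q^i(\bmu^i(t)).
\]
Finally, $r^{ij}_s\ge0$ implies
$\Psi^i(T)\ge\max_s\bv^i_s(T)-\alpha_i\ln S\ge\Gamma(T)\rho^i(T)-\alpha_i\ln S$,
and $\sum_i\alpha_i=40C$.
\end{IEEEproof}

Weak duality would bound $\sum_iq^i(\bmu^i)$ by $P^\star$ if the multipliers
agreed. The following lemma quantifies the effect of their disagreement.

\begin{lemma}
\label{lem:flow}
There are vectors $\bphi^{ij}=-\bphi^{ji}\in\real^S$, $\{i,j\}\in\EE$, with
$\|\bphi^{ij}\|_\infty\le\kappa c_{ij}$, such that all probability vectors
$\bmu^1,\ldots,\bmu^N$ satisfy
\[
  \sum_{i=1}^N q^i(\bmu^i)\le P^\star
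  -\sum_{\{i,j\}\in\EE}(\bphi^{ij})^\top(\bmu^i-\bmu^j).
\]
\end{lemma}
\begin{IEEEproof}
Let $(\bar\bx^1,\ldots,\bar\bx^N)$ be optimal for~\eqref{eq:problem}. Fix a slot
$s$ and put $\ell_i:=g^i_s(\bar\bx^i_s)-\underline g^i\in[0,R_i]$,
$\omega_s:=\sum_i\ell_i/R$ and $b_i:=R_i\omega_s-\ell_i$. Then $\sum_ib_i=0$.
With $\ell(A):=\sum_{i\in A}\ell_i$, every nonempty proper set $A$ of nodes
satisfies
\[
  \sum_{i\in A}b_i=\frac{R(A)\ell(A^c)-R(A^c)\ell(A)}{R}
  \le\frac{R(A)R(A^c)}{R}\le\kappa\,c(\partial A).
\]
Proposition~\ref{prop:gale} provides numbers $\bphi^{ij}_s=-\bphi^{ji}_s$ with
$|\bphi^{ij}_s|\le\kappa c_{ij}$ and $\sum_{j\in\nbrs_i}\bphi^{ij}_s=b_i$. That is,
\[
  g^i_s(\bar\bx^i_s)+\sum_{j\in\nbrs_i}\bphi^{ij}_s=\underline g^i+R_i\omega_s .
\]
Let $\omega^\star:=\max_s\omega_s$, so that
$P^\star=\sum_i(\underline g^i+R_i\omega^\star)$. Then
\[
  q^i(\bmu^i)\le(\bmu^i)^\top g^i(\bar\bx^i)
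  \le\underline g^i+R_i\omega^\star-\sum_{j\in\nbrs_i}(\bphi^{ij})^\top\bmu^i,
\]
and summing over $i$ proves the lemma.
\end{IEEEproof}

We can now prove the convergence theorem.

\begin{theorem}
\label{thm:upper}
Let $\{(\bx^i(t),\rho^i(t))\}$, $i\in\until N$, be generated by DSPM with any
positive edge weights. Then $\bx^i(t)\in X^i$ and~\eqref{eq:sandwich} hold for
all $t\ge1$. Moreover:
\begin{enumerate}
\item if the step-size is a constant $\gamma\le1/\kappa$, then for all $t\ge1$
\[
  \sum_{i=1}^N\rho^i(t)-P^\star\le\frac{(4+40\ln S)\,C}{\gamma\,t};
\]
\item if the step-size is nonincreasing and $\kappa\gamma(t_0)\le1/2$ for some
$t_0$, then for all $t\ge t_0$
\[
  \sum_{i=1}^N\rho^i(t)-P^\star
  \le\frac{(8+80\ln S)\,C+4\kappa C\,\Gamma(t_0)}{\Gamma(t)};
\]
\item in case (i), and in case (ii) when $\Gamma(t)\to\infty$, all limit points
of $(\bx^1(t),\ldots,\bx^N(t))$ are optimal for~\eqref{eq:problem}.
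\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Feasibility and~\eqref{eq:sandwich} hold by construction. Let
$e(T):=\sum_i\rho^i(T)-P^\star\ge0$. Summation by parts in~\eqref{eq:z} gives
\[
  \sum_{t=1}^T\gamma(t)\big(\bmu^i(t)-\bmu^j(t)\big)
  =\gamma(T)\bz^{ij}(T)+\sum_{t=1}^{T-1}\big(\gamma(t)-\gamma(t+1)\big)\bz^{ij}(t).
\]
Insert Lemma~\ref{lem:flow} in Lemma~\ref{lem:network}, and use this identity
together with $|(\bphi^{ij})^\top\bz^{ij}|\le\kappa c_{ij}\|\bz^{ij}\|_1$. The
result is
\begin{equation}
  \Gamma(T)\,e(T)+\big(1-\kappa\gamma(T)\big)Z(T)\le U(T),
  \label{eq:master}
\end{equation}
where
\[
  U(T):=K+\kappa\sum_{t=1}^{T-1}\big(\gamma(t)-\gamma(t+1)\big)Z(t).
\]
For a constant step-size, $U(T)=K$. This proves (i).

For (ii), let $T\ge t_0$. By~\eqref{eq:master},
$Z(T)\le U(T)/(1-\kappa\gamma(T))$, and so
\[
  U(T+1)\le U(T)\Big(1+\frac{\kappa(\gamma(T)-\gamma(T+1))}{1-\kappa\gamma(T)}\Big)
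  =U(T)\,\frac{1-\kappa\gamma(T+1)}{1-\kappa\gamma(T)} .
\]
The product of these ratios telescopes, whence
$U(T)\le U(t_0)/(1-\kappa\gamma(t_0))\le2U(t_0)$. We also have $Z(t)\le2Ct$ and
$\sum_{t<t_0}t\,(\gamma(t)-\gamma(t+1))=\Gamma(t_0)-t_0\gamma(t_0)$. Therefore
$U(t_0)\le K+2\kappa C\Gamma(t_0)$, and (ii) follows from~\eqref{eq:master}.

In the cases listed in (iii), $P(t)\to P^\star$ by~\eqref{eq:sandwich}. The
objective of~\eqref{eq:problem} is continuous and the sets $X^i$ are closed, so
every limit point is feasible and has cost $P^\star$.
\end{IEEEproof}

Statement (ii) requires no information about the network or the ranges. For
example, unit weights and $\gamma(t)=1/\ln(t+1)$ give an error $O(\log t/t)$ on
every instance. The best bound comes from the following choice of weights.

\begin{corollary}
\label{cor:tree}
Take a breadth-first spanning tree of $\GG$ with root $o$. Give the edge between
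node $i$ and its parent the weight $R(V_i)$, where $V_i$ consists of $i$ and its
descendants. Then DSPM, run on this tree with $\gamma(t)=1$, satisfies for all
$t\ge1$
\[
  P(t)-P^\star\le\sum_{i=1}^N\rho^i(t)-P^\star
  \le\frac{4+40\ln S}{t}\sum_{i=1}^N R_i\dist(i,o)
  \le\frac{(4+40\ln S)\,DR}{t}.
\]
\end{corollary}
\begin{IEEEproof}
The range $R_i$ contributes to the weights of exactly the $\dist(i,o)$ edges on
the path from $i$ to $o$. Hence $C=\sum_iR_i\dist(i,o)\le DR$. The ratio
in~\eqref{eq:kappa} is symmetric in $A$ and $A^c$, so we may assume $o\notin A$.
For each $i\in A$, the path from $i$ to $o$ contains an edge leaving $A$. Thus
$c(\partial A)\ge R(A)$ and $\kappa\le1$, and Theorem~\ref{thm:upper}(i) applies.
\end{IEEEproof}

Given a root, the tree and its weights are computed in $O(D)$ preliminary rounds
by flooding and then summing the ranges toward the root.

To compare DSPM with the lower bound of the next section, we need messages of
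finite length. In \emph{rounded DSPM}, node $i$ rounds every entry of
$\bmu^i(t)$ up to a multiple of $1/(10^4St^2)$ and transmits the resulting vector
$\bnu^i(t)$. We set $\bnu^i(0):=\bmu^i(0)$. Both endpoints of an edge use
$\bnu^i,\bnu^j$ in place of $\bmu^i,\bmu^j$ in~\eqref{eq:direction}
and~\eqref{eq:z}, so that~\eqref{eq:sandwich} remains exact. A message has
$S\lceil\log_2(10^4St^2)\rceil$ bits.

\begin{proposition}
\label{prop:rounded}
Theorem~\ref{thm:upper}(i) and Corollary~\ref{cor:tree} hold for rounded DSPM
with $5+40\ln S$ in place of $4+40\ln S$.
\end{proposition}
\begin{IEEEproof}
Let $\epsilon_0:=0$ and $\epsilon_t:=10^{-4}t^{-2}$. The vectors $\bnu^i(t)$ are
positive, and
\[
  \big\|\sqrt{\bnu^i(t)}-\sqrt{\bmu^i(t)}\big\|^2
  \le\|\bnu^i(t)-\bmu^i(t)\|_1\le\epsilon_t .
\]
Lemmas~\ref{lem:node} and~\ref{lem:flow} are unchanged, and
Lemma~\ref{lem:edge} is now applied to the entries of $\bnu^i$ and $\bnu^j$. This
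adds four terms to the right-hand side of~\eqref{eq:master}.

First, the entries of $\bLam^i(t)-\bLam^i(t-1)$ are at most $2c_i$ in absolute
value. Replacing $\bmu^i(t)$ by $\bnu^i(t)$ in the first display of the proof of
Lemma~\ref{lem:network} thus costs at most $4C\epsilon_t$ at time $t$. Second,
the terms $w_T$ of an edge add up to at most $2+2\epsilon_T$, which costs
$2C\epsilon_T$. Third, the triangle inequality and $19(a+b)^2\le20a^2+380b^2$ give
\[
  19\big\|\sqrt{\bnu^i(t)}-\sqrt{\bnu^i(t-1)}\big\|^2
  \le20\big\|\sqrt{\bmu^i(t)}-\sqrt{\bmu^i(t-1)}\big\|^2
  +760(\epsilon_t+\epsilon_{t-1}).
\]
The first term on the right is still absorbed, because $\alpha_i=20c_i$. The
second one costs $1520\,C(\epsilon_t+\epsilon_{t-1})$ in~\eqref{eq:edge_sum}.
Fourth, replacing $\bmu^i(t)-\bmu^j(t)$ by $\bnu^i(t)-\bnu^j(t)$ in the bound of
Lemma~\ref{lem:flow} costs at most $2\gamma\kappa C\epsilon_t\le2C\epsilon_t$.
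The total is at most $3048\,C\sum_{t\ge1}\epsilon_t<C$.
\end{IEEEproof}

\begin{remark}[Comparison with DDPM]
No step-size gives DDPM the guarantee of Corollary~\ref{cor:tree}. Take two
nodes, $S$ even and $g^i_s(x)=x$. Let $X^1$ and $X^2$ consist of one point each,
namely the indicator vectors of the first and of the second half of the slots.
Then $P^\star=1$. Start DDPM from zero edge variables, and let each node choose
a multiplier concentrated on one maximizing slot, which is admissible. An
iteration modifies at most two slots. For $t\le S/4$ each half therefore contains
an unmodified slot, and the local costs of DDPM add up to at least $P^\star+1$.
For DSPM the excess is at most $(4+40\ln S)/t$.\oprocend
\end{remark}

\begin{remark}[General coupling constraints]
The proofs only use that each $g^i_s$ is convex and continuous on $X^i$, so it
may depend on the whole local variable. Consider the problem of minimizing
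$\sum_if^i(\bx^i)$ subject to $\sum_ih^i_s(\bx^i)\le0$, $s\in\until{S-1}$, as
in~\cite{NN}. Suppose that it has a Lagrange multiplier of $\ell_1$-norm at most
$H/2$, with $H>0$, and set $g^i_S:=f^i$ and $g^i_s:=f^i+Hh^i_s$ for $s<S$. A
point with error $\varepsilon$ in~\eqref{eq:problem} then has excess cost at most
$\varepsilon$ and violates each constraint by at most $2\varepsilon/H$. Hence
DSPM solves this problem at rate $O(\log S/t)$ as well.\oprocend
\end{remark}

\section{Optimality of the Rate}
\label{sec:lower}

We now show that the bound of Corollary~\ref{cor:tree} cannot be improved, within
the following class of algorithms.

\begin{definition}
\label{def:algorithm}
In a \emph{$t$-round algorithm with $L$ bits}, all nodes know $\GG$, $S$ and
$R_1,\ldots,R_N$, and share a random seed. Node $i$ also knows $X^i$ and $g^i$,
which satisfy~\eqref{eq:range}. In each of $t$ rounds, every node sends to every
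neighbor a binary string. The string is an arbitrary function of what the node
knows and has received in earlier rounds. The lengths of the strings are fixed in
advance and add up to at most $L$. After the last round, node $i$ outputs a
vector $\bx^i$. The algorithm \emph{guarantees error $\varepsilon$} if, on every
instance, with probability at least $2/3$ the output is feasible
for~\eqref{eq:problem} and has cost at most $P^\star+\varepsilon$.\oprocend
\end{definition}

Some bound on $L$ is necessary, since otherwise the nodes could exchange their
entire data in $D$ rounds.

We first reduce the network to two players, Alice and Bob. In a round of a
\emph{protocol}, they simultaneously announce binary strings of prescribed
lengths; see Appendix~\ref{app:pointer}.

\begin{lemma}
\label{lem:simulation}
Let $A$ and $B$ be nonempty sets of nodes at distance $d\ge1$. Suppose that Alice
knows the data of the nodes in $A$, Bob knows the data of the nodes in $B$, and
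both know all other data and the seed. For every $t$-round algorithm with $L$
bits there is a protocol with $\lceil t/d\rceil$ rounds and at most $L$ bits,
after which Alice knows the outputs of $A$ and Bob knows the outputs of $B$.
\end{lemma}
\begin{IEEEproof}
By induction on $\tau$, the messages sent in round $\tau$ by a node $i\notin B$
are determined by the seed, the data outside $B$, and the messages sent by the
nodes of $B$ in rounds up to $\tau-\dist(i,B)$. The same holds with $A$ in place
of $B$.

In round $l$ of the protocol, Alice announces the messages sent by the nodes of
$A$ in the rounds $\tau$ with $(l-1)d<\tau\le\min\{ld,t\}$, and Bob does the same
for $B$. Each player can compute these messages from the earlier announcements,
because $\tau-d\le(l-1)d$. At the end, Alice knows all messages sent by $B$ and
all data outside $B$, so she can compute the outputs of $A$. The same applies to
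Bob.
\end{IEEEproof}

Next we construct the hard instances. Fix an integer $m\ge1$, an even integer
$M\ge4$ and a number $\theta\in(0,1/2]$. A \emph{table} specifies, for each slot
$s$, each level $j\in\until{2m}$ and each letter $x\in\until M$, whether $s$
passes or fails the test $(j,x)$. Given a word $v\in\until M^{2m}$, we submit a
slot to the tests $(1,v_1),\ldots,(2m,v_{2m})$ in this order. The slot
\emph{exits} at the first level at which it fails, and it \emph{survives} $v$ if
it never fails. For a bit $\beta\in\{0,1\}$ we define
$\ba^{v,\beta},\bb^v\in[-1,1]^S$ by
\[
\begin{array}{c|ccc}
 &\ s\text{ exits at an odd level}\ &\ s\text{ exits at an even level}\
 &\ s\text{ survives}\\\hline
 \ba^{v,\beta}_s & -1 & 1-\theta & -\beta\theta\\
 \bb^{v}_s & 1-\theta & -1 & 0
\end{array}
\]
In particular,
\begin{equation}
  \ba^{v,1}+\bb^v=-\theta\1\qquad\text{for every word }v.
  \label{eq:sum}
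\end{equation}

Given a reference word $\pi$, we say that the vector $\ba^{v,\beta}$ is
\emph{compatible} with $\pi$ if
\[
  v_1=\pi_1,\qquad
  v_{2l}=\pi_{2l}\Rightarrow v_{2l+1}=\pi_{2l+1}\quad(1\le l<m),\qquad
  v_{2m}=\pi_{2m}\Rightarrow\beta=0 .
\]
We say that $\bb^v$ is compatible with $\pi$ if
$v_{2l-1}=\pi_{2l-1}\Rightarrow v_{2l}=\pi_{2l}$ for $1\le l\le m$. The next
lemma shows that compatible vectors cannot be very negative on the survivors of
$\pi$. The reason is that the first wrong letter in a pair of levels produces a
positive load, which offsets the negative load of the second one.

\begin{lemma}
\label{lem:table}
Suppose that
\begin{equation}
  S\,\theta^2(1-\theta)^{2m}\ge400\,m\ln M .
  \label{eq:size}
\end{equation}
Then there is a table with the following property. For every word $\pi$, the set
$T_\pi$ of slots that survive $\pi$ is nonempty, and every vector
$\ba^{v,\beta}$ or $\bb^v$ compatible with $\pi$ has average at least $-\theta/4$
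over $T_\pi$.
\end{lemma}
\begin{IEEEproof}
Let every entry of the table be a failure with probability $\theta$,
independently. Fix $\pi$ and condition on the outcomes of the tests $(j,\pi_j)$,
which determine $T_\pi$. A slot of $T_\pi$ passes these tests, and it fails each
of the other tests independently with probability $\theta$. Thus the entries of a
fixed vector $\ba^{v,\beta}$ or $\bb^v$ on $T_\pi$ are conditionally independent
and lie in $[-1,1]$. We claim that they have nonnegative mean if the vector is
compatible with $\pi$.

Consider $\ba^{v,\beta}$ and $s\in T_\pi$. The slot passes level $1$. Regard
survival as an exit at level $2m+1$ with value $-\beta\theta$, and group the
levels into the pairs $(2l,2l+1)$, $1\le l\le m$. Condition on $s$ reaching level
$2l$. If $v_{2l}=\pi_{2l}$, compatibility implies that this pair contributes $0$
to $\ba^{v,\beta}_s$. Otherwise, $s$ exits at level $2l$ with probability
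$\theta$ and gets the value $1-\theta$. With probability $1-\theta$ it reaches
level $2l+1$, where the expected contribution is at least $-\theta$. The pair
therefore contributes at least $\theta(1-\theta)-(1-\theta)\theta=0$ in
expectation. Summing over the pairs proves the claim for $\ba^{v,\beta}$. For
$\bb^v$ the same argument applies to the pairs $(2l-1,2l)$, and survivors get the
value $0$.

Let $n_0:=S(1-\theta)^{2m}/2$. By~\eqref{eq:size},
$e^{-n_0\theta^2/32}\le M^{-6m}$. The size of $T_\pi$ is binomial with mean
$2n_0$, so Proposition~\ref{prop:concentration} gives
$\Pr(|T_\pi|<n_0)\le e^{-n_0/4}\le M^{-6m}$. By the same proposition, given
$|T_\pi|\ge n_0$, a fixed compatible vector has average below $-\theta/4$ with
probability at most $e^{-n_0\theta^2/32}\le M^{-6m}$. Over all $\pi$, $v$ and
$\beta$ there are at most $M^{2m}(1+3M^{2m})\le4M^{4m}<M^{6m}$ bad events. Hence
some table avoids all of them.
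\end{IEEEproof}

Fix such a table, known to everyone. Let $f_1,\ldots,f_{2m+1}$ be maps from
$\until M$ to itself. Alice holds those with odd index and Bob those with even
index. Set $\pi_0:=1$ and $\pi_j:=f_j(\pi_{j-1})$, and let
$\beta^\star:=\pi_{2m+1}\bmod2$. With the convention $v_0:=1$, define the
polytopes
\begin{align*}
  K_A&:=\conv\big\{\ba^{v,\beta}: v_j=f_j(v_{j-1})\text{ for odd }j<2m,\
  \beta=f_{2m+1}(v_{2m})\bmod2\big\},\\
  K_B&:=\conv\big\{\bb^{v}: v_j=f_j(v_{j-1})\text{ for even }j\le2m\big\}.
\end{align*}
The first one depends only on Alice's maps and the second one only on Bob's. The
smallest peak that they can achieve together reveals $\beta^\star$.

\begin{lemma}
\label{lem:gap}
If $\beta^\star=1$, there are $\ba\in K_A$ and $\bb\in K_B$ with
$\max_s(\ba_s+\bb_s)=-\theta$. If $\beta^\star=0$, then
$\max_s(\ba_s+\bb_s)\ge-\theta/2$ for all $\ba\in K_A$ and $\bb\in K_B$.
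\end{lemma}
\begin{IEEEproof}
Let $\pi:=(\pi_1,\ldots,\pi_{2m})$. We have $\ba^{\pi,\beta^\star}\in K_A$ and
$\bb^\pi\in K_B$, so the first statement follows from~\eqref{eq:sum}. If
$\beta^\star=0$, all the vectors that generate $K_A$ and $K_B$ are compatible
with $\pi$. By Lemma~\ref{lem:table} and linearity, the average of $\ba+\bb$ over
$T_\pi$ is then at least $-\theta/2$. The maximum is at least this average.
\end{IEEEproof}

We are in a position to prove the lower bound.

\begin{theorem}
\label{thm:lower}
For every $\delta\in(0,1/3)$ there is $S_0(\delta)$ such that the following holds
for all $S\ge S_0(\delta)$. Let $\GG$ be any connected graph with ranges
$R_1,\ldots,R_N$. Let $A$ and $B$ be nonempty sets of nodes at distance $d\ge1$,
and let $1\le t\le d\,S^{1/3-\delta}$. Then no $t$-round algorithm with
$2^{S^\delta}$ bits guarantees error
\begin{equation}
  \frac{\delta}{128}\,\min\{R(A),R(B)\}\,\min\Big\{1,\frac{d\ln S}{t}\Big\}.
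  \label{eq:lower}
\end{equation}
This remains true if all sets $X^i$ are polytopes and $g^i_s(x)=x$.
\end{theorem}
\begin{IEEEproof}
In this proof, ``$S$ large'' refers to a threshold that depends only on $\delta$.
Set $R_0:=\min\{R(A),R(B)\}$ and
\[
  n:=\lceil t/d\rceil,\qquad m:=n+1,\qquad
  \theta:=\min\Big\{\frac12,\frac{\delta\ln S}{4m}\Big\},\qquad
  M:=2^{\lceil2S^\delta\rceil}.
\]
We first check~\eqref{eq:size}. We have $m\le3S^{1/3-\delta}$ and
$(1-\theta)^{2m}\ge e^{-4m\theta}\ge S^{-\delta}$. For $S$ large, also
$\theta\ge1/(4m)$. Hence
\[
  \frac{S\theta^2(1-\theta)^{2m}}{m}\ge\frac{S^{1-\delta}}{16m^3}
  \ge\frac{S^{2\delta}}{432}\ge400\ln M
\]
for $S$ large, since $\ln M\le2S^\delta+1$. So the table of
Lemma~\ref{lem:table} exists. Moreover, $m\le4t/d$ if $t\ge d$, and $m=2$
otherwise. In both cases $\theta\ge(\delta/16)\min\{1,d\ln S/t\}$, so the
quantity~\eqref{eq:lower} is at most $R_0\theta/8$.

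To the maps $f_1,\ldots,f_{2m+1}$ we associate the instance with $g^i_s(x)=x$ and
\[
  X^i:=\frac{R_0R_i}{2R(A)}\,K_A\ \ (i\in A),\qquad
  X^i:=\frac{R_0R_i}{2R(B)}\,K_B\ \ (i\in B),\qquad
  X^i:=\{0\}\ \ \text{otherwise}.
\]
It satisfies~\eqref{eq:range}, because $X^i\subseteq[-R_i/2,R_i/2]^S$. Given a
feasible point, put $\ba:=(2/R_0)\sum_{i\in A}\bx^i$ and
$\bb:=(2/R_0)\sum_{i\in B}\bx^i$. By convexity, the pairs $(\ba,\bb)$ obtained in
this way are exactly those of $K_A\times K_B$. The cost of the point is
$(R_0/2)\max_s(\ba_s+\bb_s)$.

Suppose that some $t$-round algorithm with $2^{S^\delta}$ bits guarantees error
$R_0\theta/8$. Alice and Bob simulate it in $n$ rounds by
Lemma~\ref{lem:simulation}, and so obtain $\ba$ and $\bb$, respectively. In round
$n+1$, Alice announces the vector $\hat\ba$ obtained by rounding the entries of
$\ba$ up to multiples of $\theta/8$. (If her outputs are infeasible, she
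announces anything.) Each entry takes at most $64m+2$ values, so $S^2$ bits
suffice for $S$ large. In round $n+2$, Bob announces $1$ if
$\max_s(\hat\ba_s+\bb_s)<-\theta/2$, and $0$ otherwise.

Whenever the algorithm succeeds, Bob announces $\beta^\star$. Indeed, if
$\beta^\star=0$, then $\max_s(\hat\ba_s+\bb_s)\ge-\theta/2$ by
Lemma~\ref{lem:gap}. If $\beta^\star=1$, the same lemma gives
$P^\star\le-R_0\theta/2$, and therefore
\[
  \max_s(\hat\ba_s+\bb_s)\le-\theta+\frac\theta4+\frac\theta8<-\frac\theta2 .
\]

Now draw the maps independently and uniformly at random. By averaging, we can fix
the seed so that the protocol, now deterministic, finds $\beta^\star$ with
probability at least $2/3$. It has $n+2\le2m$ rounds and at most
$2^{S^\delta}+S^2+1$ bits. Apply Proposition~\ref{prop:pointer} with $k=2m+1$,
which is at most $S$ for $S$ large. The probability of success is at most
\[
  \frac12+S\sqrt{\frac{2^{S^\delta}+S^2+1+S\lceil2S^\delta\rceil}{2^{2S^\delta}}}.
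\]
This is smaller than $2/3$ for $S$ large, a contradiction.
\end{IEEEproof}

Together, the two theorems determine the optimal error up to a constant factor.

\begin{corollary}
\label{cor:tight}
Let $\delta\in(0,1/3)$ and let $S$ be large enough in terms of $\delta$. Let
$\GG$ be any connected graph with diameter $D$ and $2\le N\le2^{S^\delta/3}$
nodes, and let $1\le t\le DS^{1/3-\delta}$.
\begin{enumerate}
\item For all ranges with sum $R$, rounded DSPM on the tree of
Corollary~\ref{cor:tree} is a $t$-round algorithm with $2^{S^\delta}$ bits, and
it guarantees error $45\,R\min\{1,D\ln S/t\}$.
\item For some ranges with sum $R$, no $t$-round algorithm with $2^{S^\delta}$
bits guarantees error $(\delta/384)\,R\min\{1,D\ln S/t\}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The error bound in (i) follows from Proposition~\ref{prop:rounded} and from the
trivial bound $R$. Since $t\le NS$, the algorithm exchanges at most
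$2N^2S^2\lceil\log_2(10^4N^2S^3)\rceil$ bits, which is at most $2^{S^\delta}$ for
$S$ large. For (ii), give range at least $R/3$ to each of two nodes at distance
$D$, and apply Theorem~\ref{thm:lower} to these two singletons.
\end{IEEEproof}

Unequal ranges are not essential. On paths, cycles and grids of fixed dimension
there are two sets, each containing a constant fraction of the nodes, whose
distance is a constant fraction of $D$. On these graphs
Theorem~\ref{thm:lower} gives the same order for equal ranges.

\begin{remark}[Range of the lower bound]
\label{rem:range}
The $1/t$ law is a long-horizon phenomenon, and some restriction on $t$ is to be
expected. For fixed $S$, one can apply a cutting-plane method to the dual problem
$\max_{\bmu}\sum_iq^i(\bmu)$, aggregate subgradients along a tree, and recover a
primal point as in~\cite{NOR}. Such a method reaches error $\varepsilon$ in a
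number of iterations that is polynomial in $S$ but only logarithmic in
$1/\varepsilon$. The exponent $1/3$ comes from the union bound in
Lemma~\ref{lem:table}. We do not know whether it can be increased, and we do not
determine the optimal error for $t/D$ beyond $S^{1/3}$. The upper bounds of
Section~\ref{sec:analysis} hold for all $t$.\oprocend
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have given a distributed algorithm for peak minimization whose current iterate
has error $O(DR\log S/t)$, assuming only convexity and compactness. Each node
solves one separable soft-max problem and sends one vector per round, as many
numbers per message as in DDPM. A reduction from pointer chasing shows that, for
long horizons, no algorithm with a subexponential budget of bits has a better
worst-case dependence on the number of rounds, the diameter, the total range or
the horizon. The numerical constants have not been optimized. The optimal error
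for $t/D$ beyond $S^{1/3}$ remains open, as does the exact dependence on the graph
for an arbitrary prescribed distribution of the ranges.

\appendix

\subsection{Entropy, Flows and Concentration}
\label{app:facts}

For positive probability vectors $\bmu,\mathbf p\in\real^S$, the relative entropy
is $\KL(\bmu\|\mathbf p):=\sum_s\bmu_s\ln(\bmu_s/\mathbf p_s)$. Let $\alpha>0$
and $\bv\in\real^S$, and let $\mathbf p_s$ be proportional to $e^{\bv_s/\alpha}$.
Expanding the logarithms gives
\begin{equation}
  \alpha\ln\Big(\frac1S\sum_{s=1}^Se^{\bv_s/\alpha}\Big)
  =\bmu^\top\bv-\alpha\KL(\bmu\,\|\,\1/S)+\alpha\KL(\bmu\,\|\,\mathbf p).
  \label{eq:gibbs}
\end{equation}
The inequality $-\ln x\ge1-x$, applied to $x=\sqrt{\mathbf p_s/\bmu_s}$, gives
\begin{equation}
  \KL(\bmu\,\|\,\mathbf p)\ge2-2\sum_{s=1}^S\sqrt{\bmu_s\mathbf p_s}
  =\|\sqrt{\bmu}-\sqrt{\mathbf p}\|^2 .
  \label{eq:hellinger}
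\end{equation}

We also use the following form of the max-flow min-cut theorem.

\begin{proposition}[\cite{Gale}]
\label{prop:gale}
Let the edges of an undirected graph have capacities $k_{ij}=k_{ji}\ge0$, and let
the nodes carry numbers $b_i$ with $\sum_ib_i=0$. Suppose that, for every set $A$
of nodes, $\sum_{i\in A}b_i$ is at most the total capacity of the edges between
$A$ and $A^c$. Then there are numbers $\varphi_{ij}=-\varphi_{ji}$ with
$|\varphi_{ij}|\le k_{ij}$ and $\sum_{j\in\nbrs_i}\varphi_{ij}=b_i$ for all
$i$.\oprocend
\end{proposition}

The next bounds are those of Chernoff and Hoeffding.

\begin{proposition}[\cite{Hoeffding}]
\label{prop:concentration}
A binomial random variable with mean $\mu$ is smaller than $\mu/2$ with
probability at most $e^{-\mu/8}$. The average of $n$ independent random variables
with values in $[-1,1]$ and nonnegative means is smaller than $-\eta$, where
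$\eta>0$, with probability at most $e^{-n\eta^2/2}$.\oprocend
\end{proposition}

\subsection{Pointer Chasing}
\label{app:pointer}

Let $M$ be even, and let $f_1,\ldots,f_k$ be independent uniformly random maps
from $\until M$ to itself. Alice holds the maps with odd index and Bob those with
even index. Set $\pi_0:=1$ and $\pi_j:=f_j(\pi_{j-1})$. In each round of a
deterministic protocol, the two players simultaneously announce binary strings
of prescribed lengths. Each string is a function of the player's maps and of the
earlier announcements. The \emph{transcript} is the list of all announcements.

The following bound is a version of the one in~\cite{NW}. We include the proof,
which follows the same method, because we use simultaneous rounds.

\begin{proposition}
\label{prop:pointer}
For a protocol with at most $k-1$ rounds and at most $L$ bits in total, any
function of the transcript equals $\pi_k\bmod2$ with probability at most
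\[
  \frac12+k\sqrt{\frac{L+k\log_2M}{M}} .
\]
\end{proposition}
\begin{IEEEproof}
By adding empty rounds, we may assume that there are exactly $k-1$ rounds. Let
the owner of $f_j$ append $\pi_j$ to the announcement of round $j$. This is
possible because $\pi_{j-1}$ has already been announced. Let $Y_j$ be the
augmented transcript of the first $j$ rounds. The inputs that produce a given
value of $Y_j$ form a product set, so the inputs of the two players are
independent given $Y_j$. Let $e_j$ be the expected total variation distance
between the law of $\pi_{j+1}$ given $Y_j$ and the uniform law. Then $e_0=0$.

Fix $j\le k-2$, and let $W$ be the announcement made in round $j+1$ by the owner
of $f_{j+2}$. The other announcement of that round contains $\pi_{j+1}$ and,
given $Y_j$, is independent of $(W,f_{j+2})$. This has two consequences. The law
of $\pi_{j+2}$ given $Y_{j+1}$ is the law of $f_{j+2}(x)$ given $(Y_j,W)$,
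evaluated at $x=\pi_{j+1}$. Also, the law of $\pi_{j+1}$ given $(Y_j,W)$ is its
law given $Y_j$. Let $\phi(x)\in[0,1]$ be the total variation distance between
the law of $f_{j+2}(x)$ given $(Y_j,W)$ and the uniform law. We obtain
\[
  e_{j+1}=\mathbb E\,\phi(\pi_{j+1})
  \le e_j+\frac1M\sum_{x=1}^M\mathbb E\,\phi(x).
\]
Write $I$ and $H$ for mutual information and entropy, in nats. The values
$f_{j+2}(x)$ are independent and uniform, so
$\sum_xI(f_{j+2}(x);Y_j,W)\le H(Y_j,W)$. Pinsker's inequality, which bounds the
total variation distance by $\sqrt{\KL/2}$, and Jensen's inequality now
give~\cite{CT}
\[
  \frac1M\sum_{x=1}^M\mathbb E\,\phi(x)
  \le\sqrt{\frac{H(Y_j,W)}{2M}}\le\sqrt{\frac{L+k\log_2M}{M}} .
\]
Hence $e_{k-1}\le k\sqrt{(L+k\log_2M)/M}$. A uniform element of $\until M$ has an
unbiased parity, so a function of $Y_{k-1}$ equals $\pi_k\bmod2$ with probability
at most $1/2+e_{k-1}$.
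\end{IEEEproof}

\end{document}
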